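\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}[thm]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lm}{\mathrm{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Span}{\operatorname{span}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Dense lineability and accumulation points]{A characterisation of dense lineability for sequences with a prescribed number of accumulation points}
\author{Claude}
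\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lm(A)$ be the set of bounded real sequences whose number of accumulation points belongs to $A$. We prove that $\Lm(A)$ is densely lineable in $\ell_\infty$ if and only if $A$ contains $\omega$, or $\cc$, or all sufficiently large integers. This completes the dense lineability theorems of Leonetti, Russo, and Somaglia and strengthens the necessary conditions of Menet and Papathanasiou. We also prove that the set of sequences with an even number of accumulation points is not $\omega_1$-lineable.
\end{abstract}
\maketitle

\section{Introduction}
Given a cardinal $\kappa$, one calls a set $M\subseteq\ell_\infty$ \emph{$\kappa$-lineable} when some linear subspace of dimension $\kappa$ lies in $M\cup\{0\}$. The set is \emph{lineable} when this holds for $\kappa=\omega$, and \emph{densely lineable} when the subspace can be taken dense. We consider sets defined by counting accumulation points. Write $\Lm_x$ for the set of accumulation points of $x\in\ell_\infty$. This set is non-empty and compact, so its cardinality belongs to $\{1,2,\dots\}\cup\{\omega,\cc\}$. For a set $A$ of such cardinals, put
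\[
\Lm(A)\coloneqq\{x\in\ell_\infty\colon |\Lm_x|\in A\}.
\]

The dense lineability of $\Lm(\{\cc\})$ follows from the work of Papathanasiou \cite{P}. Leonetti, Russo, and Somaglia \cite{LRS} proved that $\Lm(\{\omega\})$ and $\Lm(\{2,3,\dots\})$ are densely lineable as well. They also showed that $\Lm(\{3,5,7,\dots\})$ is $\cc$-lineable, and asked whether it is densely lineable. Menet and Papathanasiou \cite{MP} answered in the negative. They proved that if $A\subseteq\{2,3,\dots\}$ and $\Lm(A)$ is densely lineable, then $A$ contains infinitely many pairs of consecutive integers, and $A$ cannot omit infinitely many intervals of the form $[n,n^2]$. Related questions in $C(K)$ spaces are studied in \cite{BG}. These conditions do not decide, for instance, the case where $A$ omits only the multiples of $3$, or only the powers of $2$.

We settle the problem for every $A$. Our main result, Theorem \ref{thm:main}, says that a dense subspace of $\ell_\infty$ whose vectors all have finitely many accumulation points contains a vector with exactly $T$ accumulation points for \emph{every} sufficiently large $T$. Together with a converse construction, this gives (Corollary \ref{cor:main})
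\[
\Lm(A)\text{ is densely lineable}\iff \omega\in A,\text{ or }\cc\in A,\text{ or }A\text{ contains all large integers.}
\]
The proof starts from the geometric viewpoint of \cite{LRS,MP}, in which accumulation points of linear combinations are projections of a finite point set. The Baire and Ramsey theorems provide vectors whose joint accumulation points are described by a finite automaton. In Section \ref{sec:proj} we use the automaton to construct projections of any prescribed large size.

The same description is useful without density. It is asked in \cite{LRS,MP} whether $\Lm(\{2,4,6,\dots\})$ is lineable; an example of Ravasini, reported in \cite{LRS}, shows that it is $2$-lineable. The preprint \cite{FS} announces that it is not $3$-lineable. However, the argument there needs a functional that identifies a given pair of points and no other pair, and none exists when a second pair has a parallel difference. Kalmanovich and Nivasch \cite{KN1,KN2} list the equivalent geometric problem in $\R^3$ as open. In Section \ref{sec:unc} we prove that if $A\subseteq\{2,3,\dots\}$ and $\Lm(A)$ is $\omega_1$-lineable, then $A$ meets the residue class of $1$ modulo every positive integer. In particular, $\Lm(\{2,4,6,\dots\})$ is not $\omega_1$-lineable. We do not decide the case of countable dimension. Section \ref{sec:final} treats ideal convergence and lists the remaining problems.

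\section{Preliminaries}
Subspaces are not assumed to be closed. We identify $z\in(\ell_\infty)^d$ with a bounded sequence in $\R^d$ and write $\Lm_z\subseteq\R^d$ for its set of accumulation points. By compactness, $\Lm_{\pi\circ z}=\pi(\Lm_z)$ for every linear map $\pi$. If each coordinate of $z$ has finitely many accumulation points, then $\Lm_z$ is finite. In that case $\omega$ splits into finitely many infinite sets, the \emph{cells} of $z$, along which $z$ converges to the distinct points of $\Lm_z$.

\begin{lem}\label{lem:proj}
Let $V$ be a subspace of $\ell_\infty$, let $z\in V^d$ with $\Lm_z$ finite, and let $\pi$ be a linear map on $\R^d$. Then $|\Lm_x|=|\pi(\Lm_z)|$ for some $x\in V$.
\end{lem}
\begin{proof}
Take $x=f\circ\pi\circ z$, where $f$ is a linear functional that is injective on the finite set $\pi(\Lm_z)$.
\end{proof}

For a non-empty finite subset $P$ of a vector space, let $r_P(v)$ be the number of pairs $(\xi,\xi')\in P^2$ with $\xi-\xi'=v$. Call $\lambda\in\R^p$ \emph{trivial} if it is zero, or if it has exactly one non-zero entry and that entry is $\pm1$. Vectors $v_1,\dots,v_p$ are \emph{non-interacting} for $P$ if
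\[
\textstyle\sum_j\lambda_jv_j\in P-P\quad\Longrightarrow\quad\lambda\text{ is trivial}.
\]
Such vectors are linearly independent, because a vanishing combination can be rescaled.

\begin{lem}\label{lem:count}
Let $v_1,\dots,v_p$ be non-interacting for $P$.
\begin{enumerate}
\item The image of $P$ modulo $\Span\{v_1,\dots,v_p\}$ has $|P|-\sum_jr_P(v_j)$ elements.
\item Divide the $v_j$ into groups, and let $R$ be spanned by the differences of vectors in the same group. Then the quotient by $R$ is injective on $P$. An element of $P-P$ is congruent to $v_j$ modulo $R$ if and only if it belongs to the group of $v_j$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Distinct points of a fibre differ by some $\pm v_j$. A sum of two such vectors is never a third one, by the parity of the sum of the coefficients. So each fibre has at most two points, and there are $\sum_jr_P(v_j)$ fibres with two.

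(ii) The coefficients of an element of $R$ sum to $0$ on every group. Those of an element of $v_j+R$ sum to $1$ on the group of $v_j$ and to $0$ on the others. Both assertions now follow from the definition.
\end{proof}

\begin{lem}\label{lem:diag}
Let $P=P_1\times\dots\times P_h$, and let $v_1,\dots,v_p$ be vectors in the product of the ambient spaces. Suppose that for each $j$ there are an index $i$ and a pair $\alpha,\beta$, non-interacting for $P_i$, such that $v_j$ has $i$-th component $\alpha$ and all the other vectors have $i$-th component $\beta$. Then $v_1,\dots,v_p$ are non-interacting for $P$.
\end{lem}
\begin{proof}
Let $\sum_j\lambda_jv_j\in P-P$ and $S=\sum_j\lambda_j$. Each pair $(\lambda_j,S-\lambda_j)$ is trivial. Hence every non-zero $\lambda_j$ equals $S$ and is $\pm1$, so there is at most one.
\end{proof}

We also need some facts about words over a finite alphabet $\Sigma$. The set of all words, including the empty one, is $\Sigma^*$. A \emph{subword} is obtained by deleting any set of letters. A non-empty language $W\subseteq\Sigma^*$ is \emph{hereditary} if it is closed under taking subwords. For $q\subseteq\Sigma^*$ and a word $u$, put
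\[
q_k\coloneqq q\cap\Sigma^k,\qquad q\cdot u\coloneqq\{w\colon uw\in q\}.
\]
A \emph{state} of a hereditary language $W$ is a non-empty union of languages $W\cdot u$ with $u\in W$. Each state $q$ is a hereditary subset of $W$. For $u\in q$, the language $q\cdot u$ is a state contained in $q$.

The set $Q$ of states is finite, as observed by Haines \cite{Ha}. Indeed, Higman's lemma \cite{Hi} says that the subword order has no infinite antichain, so $W$ is defined by finitely many forbidden subwords. The language $W\cdot u$ depends only on which of their prefixes are subwords of $u$.

A letter $a$ is a \emph{loop} of $q$ if $q\cdot a=q$. We write $\Gamma(q)$ for the set of loops, and note that $\Gamma(q)^*\subseteq q$. When a word of $q$ is read letter by letter, the successive states decrease, so at most $|Q|-1$ letters change the state. The \emph{transition matrix} has entries $|\{a\colon q\cdot a=q'\}|$. It is triangular in a suitable order, with diagonal entries $|\Gamma(q)|$, and the row sums of its $k$-th power are the numbers $|q_k|$.

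\begin{lem}\label{lem:ramsey}
For $i\in\omega$, let $z_i\in(\ell_\infty)^d$ and let $\phi_i\colon\Sigma\to\Lm_{z_i}$ be a bijection. There are a hereditary language $W$ and infinite sets $I_\ell\subseteq\omega$ such that
\begin{equation}\label{eq:joint}
\Lm_{(z_{i_1},\dots,z_{i_k})}=\{(\phi_{i_1}(w_1),\dots,\phi_{i_k}(w_k))\colon w\in W_k\}
\end{equation}
whenever $1\leq k\leq\ell$ and $i_1<\dots<i_k$ lie in $I_\ell$. Moreover, if $uv\in W$ and $h\geq1$, then $ua^hv\in W$ for some letter $a$.
\end{lem}
\begin{proof}
Each increasing $k$-tuple determines a subset of $\Sigma^k$ through \eqref{eq:joint}. Ramsey's theorem gives infinite sets $I_1\supseteq I_2\supseteq\cdots$ such that all $k$-tuples in $I_k$ determine the same set $W_k$. Let $W$ consist of these words and the empty word. Coordinate projections map sets of accumulation points onto sets of accumulation points. Thus deleting any $j$ prescribed positions maps $W_{k+j}$ onto $W_k$. It follows that $W$ is hereditary, and that $h|\Sigma|$ letters can be inserted between $u$ and $v$. One of the inserted letters occurs at least $h$ times.
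\end{proof}

\section{Dense lineability}
We begin with the positive result. The recursion through a base is the method of \cite{BO}; see also \cite[Lemma 3.1]{LRS}. An additional argument is needed because the set to be avoided is not a subspace.

\begin{prop}\label{prop:suff}
For every $N\geq2$, the set $\Lm(\{N,N+1,\dots\})$ is densely lineable in $\ell_\infty$.
\end{prop}
\begin{proof}
We may assume that $N$ is a power of $2$. An independent family of $\cc$ subsets of $\omega$ \cite[Lemma 7.7]{J} then yields sequences $g_\gamma\colon\omega\to\{1,\dots,N\}$, $\gamma<\cc$, any $k$ of which jointly take all $N^k$ values infinitely often.

Let $Y$ be spanned by fewer than $\cc$ finitely valued sequences. We claim that some $\gamma$ satisfies $|\Lm_{y+g_\gamma}|\geq N$ for all $y\in Y$. Otherwise, choose $y_\gamma\in Y$ with $|\Lm_{y_\gamma+g_\gamma}|<N$ for every $\gamma$. Since $Y$ is a union of fewer than $\cc$ finite-dimensional subspaces, one of them contains $y_\gamma$ for infinitely many $\gamma$. Let $z$ be a tuple that spans it. For $k$ such indices, the tuple of the $g_\gamma$ is a linear image of the tuple formed by $z$ and the $y_\gamma+g_\gamma$. Hence $N^k\leq|\Lm_z|(N-1)^k$ for all $k$, which is impossible.

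Now let $(U_\alpha)_{\alpha<\cc}$ be a base of non-empty open sets of $\ell_\infty$. We choose finitely valued $x_\alpha\in U_\alpha$ recursively. Take a finitely valued $s_\alpha\in U_\alpha$, apply the claim to the span of $s_\alpha$ and the earlier vectors, and set $x_\alpha=s_\alpha+\e g_\gamma$ with $\e>0$ small. The span of the $x_\alpha$ is dense. By considering the last vector that occurs in a non-trivial combination, we see that the combination has at least $N$ accumulation points.
\end{proof}

For the converse, we extract the following structure from a dense subspace. Let $\Sigma$ be a finite ordered alphabet in which every letter has a \emph{colour} in $\{1,\dots,12\}$, and let $\approx$ be an equivalence relation on $\Sigma^2$. A \emph{block} for these data is a map $\phi\colon\Sigma\to\R^{24}$ with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item $\phi$ is strictly increasing for the lexicographic order of $\R^{24}$.
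\item $\phi(a)-\phi(b)=\phi(a')-\phi(b')$ if and only if $(a,b)\approx(a',b')$. If this holds and $a,b$ have different colours, then $a'$ has the colour of $a$ and $b'$ has the colour of $b$.
\item If $a_1,b_1,\dots,a_p,b_p$ have $2p$ different colours, then the vectors $\phi(a_j)-\phi(b_j)$ are non-interacting for $\phi(\Sigma)$.
\end{enumerate}
A hereditary language $W$ is \emph{rich} if, for every $w\in W$ and every colour, some letter $a$ of that colour satisfies $wa\in W$.

\begin{lem}\label{lem:blocks}
Let $V$ be a dense subspace of $\ell_\infty$ such that $\Lm_x$ is finite for all $x\in V$. There are data as above, vectors $z_i\in V^{24}$, and blocks $\phi_i$ with $\phi_i(\Sigma)=\Lm_{z_i}$, for which the language of Lemma \ref{lem:ramsey} is rich.
\end{lem}
\begin{proof}
All norms are supremum norms, and $\mathbf e_1,\dots,\mathbf e_{12}$ is the standard basis of $\R^{12}$. Given $\chi\in\{1,\dots,12\}^\omega$, we approximate the sequence $(\mathbf e_{\chi(t)})_{t\in\omega}$ twice. First choose $x\in V^{12}$ within $1/100$ of it. Take $0<\eta<1/100$ such that distinct points of $\Lm_x-\Lm_x$ are more than $100\eta$ apart. Then choose a second approximation $y\in V^{12}$ within $\eta$, and put $z_\chi=(x,y)$.

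Every $(\xi',\xi'')\in\Lm_{z_\chi}$ has a unique colour $\gamma$ with $\|\xi'-\mathbf e_\gamma\|\leq1/100$ and $\|\xi''-\mathbf e_\gamma\|\leq\eta$. Let $\phi_\chi\colon\{1,\dots,n\}\to\Lm_{z_\chi}$ be the increasing enumeration. Use it to colour the letters and to define $\approx$. Then (B1) holds, and (B2) holds because $4\eta<1$.

To check (B3), write $\phi_\chi(a_j)-\phi_\chi(b_j)=(t_j',t_j'')$, where $j\leq p\leq6$. There are disjointly supported vectors $f_j$, each a difference of two distinct basis vectors, such that $\|t_j'-f_j\|\leq1/50$ and $\|t_j''-f_j\|\leq2\eta$. Suppose that $\sum_j\lambda_j(t_j',t_j'')\in\Lm_{z_\chi}-\Lm_{z_\chi}$. For some $f=\mathbf e_\gamma-\mathbf e_{\gamma'}$, possibly zero, we get
\[
\Big\|\sum_j\lambda_jf_j-f\Big\|\leq2\eta+12\eta\|\lambda\|.
\]
This gives $\|\lambda\|\leq1.02/0.88<7/6$, so the right-hand side is at most $16\eta<1/2$. Let $\lambda_j^0$ be the integer nearest to $\lambda_j$. Then $f=\sum_j\lambda_j^0f_j$, so $\lambda^0$ is trivial and $\|\lambda-\lambda^0\|\leq16\eta$. The vectors $\sum_j\lambda_jt_j'$ and $\sum_j\lambda_j^0t_j'$ both lie in $\Lm_x-\Lm_x$. Their distance is at most $6\cdot16\eta\cdot1.02<100\eta$, so they coincide. The $t_j'$ are linearly independent because $6/50<1$. Hence $\lambda=\lambda^0$, as required.

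There are countably many possibilities for $n$, the colours of the letters, and $\approx$. By Baire's theorem, these data are constant on a non-meagre set $\mathcal C$ of sequences $\chi$. For any infinite $S\subseteq\omega$, comeagrely many $\chi$ take every colour infinitely often on $S$. We can therefore choose $\chi_i\in\mathcal C$ and $z_i=z_{\chi_i}$ recursively, so that $\chi_i$ takes every colour infinitely often on each cell of $(z_0,\dots,z_{i-1})$, or on $\omega$ if $i=0$. Every accumulation point of a tuple of earlier vectors then extends by a point of $\Lm_{z_i}$ of any prescribed colour. By \eqref{eq:joint}, the language is rich.
\end{proof}

What remains is a statement about finite point sets, which we prove in Section \ref{sec:proj}.

\begin{prop}\label{prop:comb}
Let $W$ be a rich hereditary language. For every sufficiently large integer $T$ there is $\ell$ with the following property. Given any infinite sequence of blocks $(\phi_i)$, there are $i_1<\dots<i_\ell$ such that some linear image of
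\[
\{(\phi_{i_1}(w_1),\dots,\phi_{i_\ell}(w_\ell))\colon w\in W_\ell\}
\]
has exactly $T$ elements.
\end{prop}

\begin{thm}\label{thm:main}
Let $V$ be a dense subspace of $\ell_\infty$ such that $\Lm_x$ is finite for all $x\in V$. Then, for every sufficiently large integer $T$, there is $x\in V$ with $|\Lm_x|=T$.
\end{thm}
\begin{proof}
Take $z_i$, $\phi_i$, and $W$ from Lemma \ref{lem:blocks}. For large $T$, let $\ell$ be given by Proposition \ref{prop:comb}, and apply that proposition to $(\phi_i)_{i\in I_\ell}$. Now use \eqref{eq:joint} and Lemma \ref{lem:proj}.
\end{proof}

\begin{cor}\label{cor:main}
Let $A\subseteq\{1,2,\dots\}\cup\{\omega,\cc\}$. Then $\Lm(A)$ is densely lineable in $\ell_\infty$ if and only if $\omega\in A$, or $\cc\in A$, or $A$ contains all sufficiently large integers.
\end{cor}
\begin{proof}
Necessity is Theorem \ref{thm:main}. Sufficiency follows from Proposition \ref{prop:suff} and the dense lineability of $\Lm(\{\omega\})$ and $\Lm(\{\cc\})$ \cite[\S3]{LRS}.
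\end{proof}

\section{Projections of prescribed size}\label{sec:proj}
To prove Proposition \ref{prop:comb}, we first construct a linear image $P$ with slightly more than $T$ points. We then write $|P|-T$ as a sum of numbers $r_P(v)$ over non-interacting vectors $v$. Some of these vectors reduce the excess by a large fixed factor each, and the others remove the remainder exactly.

Fix $W$, let $Q$ be its set of states, and put
\[
n\coloneqq|\Sigma|,\qquad J\coloneqq2|Q|,\qquad\rho\coloneqq\max_{q\in Q}|\Gamma(q)|.
\]
Every state is rich. Call a state $e$ \emph{terminal} if $e=\Gamma(e)^*$; its loops then include letters of all colours. From every state some word of length $J$ leads to a terminal state: change the state as long as possible, and then read loops. In particular, $12\leq\rho\leq n$.

The transition matrix shows that, for large $k$, each $|q_k|$ is a combination of $1^k,\dots,\rho^k$ with polynomial coefficients. Since $|W_k|\geq\rho^k$, there is an integer $p\geq0$ such that $|W_k|/(k^p\rho^k)$ has a finite positive limit. Consequently the limits
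\[
\nu(q)\coloneqq\lim_k|q_k|/|W_k|\in[0,1]
\]
exist. The function $\nu$ is monotone and subadditive, and
\begin{equation}\label{eq:nu}
\sum_{u\in q_h}\nu(q\cdot u)=\rho^h\nu(q).
\end{equation}
Let $\nu_0$ be its least positive value. Call $q$ \emph{dominant} if $\nu(q)>0$ and $|\Gamma(q)|=\rho$. If $\nu(q)>0$ and $q$ is not dominant, then \eqref{eq:nu} gives a letter $a\notin\Gamma(q)$ with $\nu(q\cdot a)>0$. So from every state with $\nu(q)>0$, some word of length $J$ leads to a dominant state.

Given $h$ blocks, write $\phi(w)=(\phi_1(w_1),\dots,\phi_h(w_h))$ for $w\in\Sigma^h$. A \emph{segment} on these blocks is a map $\sigma=\pi\circ\phi$, where $\pi$ is a linear map into some $\R^d$. Its \emph{values} are the points of $\sigma(W_h)$. Define the \emph{state of a value} $\xi$ and the \emph{mass} of $\sigma$ by
\[
q(\xi)\coloneqq\bigcup\{W\cdot u\colon u\in W_h,\ \sigma(u)=\xi\},\qquad
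m(\sigma)\coloneqq\rho^{-h}\sum_\xi\nu(q(\xi)).
\]
The product of segments on consecutive groups of blocks is a segment. By \eqref{eq:nu}, appending an unmodified block preserves the mass.

\begin{lem}\label{lem:mass}
For every $\eta\in(0,1)$ there is $h_0$ such that, on any $h_0$ blocks and for any $y\in[\frac1{2n},1]$, some segment $\sigma$ satisfies $y\leq m(\sigma)\leq y+\eta$.
\end{lem}
\begin{proof}
It suffices to find $h$ and $c>0$ such that every segment $\sigma$ of positive mass extends, on any $h$ further blocks, to a segment $\sigma'$ with
\begin{equation}\label{eq:step}
(1-\eta)m(\sigma)\leq m(\sigma')\leq(1-c)m(\sigma).
\end{equation}
Indeed, the empty segment has mass $1$, and a bounded number of such steps brings the mass below $1/(2n)$. We take the last segment of mass at least $y$ and append unmodified blocks to reach a fixed length.

Choose a state $q$ whose values carry at least $m(\sigma)/|Q|$ of the mass, and a word $u\in q_J$ such that $q\cdot u$ is dominant. On the new blocks, consider the differences
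\[
\phi(uw)-\phi(uw'),\qquad w,w'\in\Gamma(q\cdot u)^{h-J}.
\]
A set of $\rho$ vectors has at least $2\rho-1$ differences, so there are at least $(2\rho-1)^{h-J}$ of these. A line through the origin contains at most $n^2$ of them, since its points are determined by their component in one suitable block. Hence one of the non-zero differences, say $v$, is parallel to $\phi(w)-\phi(w')$ for at most
\[
\frac{n^2|W_h|^2}{(2\rho-1)^{h-J}-1}=o(\rho^h)
\]
pairs of distinct words $w,w'\in W_h$. Fix $h$ so that this bound is at most $\eta\nu_0\rho^h$. Let $\tau$ be $\phi$ modulo $\R v$, and put $\sigma'=\sigma\times\tau$.

For a state $q'$, set
\[
\Delta(q')\coloneqq\sum_{B}\Big(\sum_{w\in B}\nu(q'\cdot w)-\nu\Big(\bigcup_{w\in B}q'\cdot w\Big)\Big),
\]
where $B$ ranges over the fibres of $\tau$ in $q'_h$. In passing from $m(\sigma)$ to $m(\sigma')$, each term $\nu(q(\xi))$ decreases by $\rho^{-h}\Delta(q(\xi))$. The summand for $B$ lies between $0$ and $|B|-1$, and it vanishes if $\nu(q')=0$. Therefore $0\leq\Delta(q')\leq\eta\rho^h\nu(q')$. Also, two words in one fibre lead from $q$ to the same dominant state, so $\Delta(q)\geq\nu_0\geq\nu_0\nu(q)$. This proves \eqref{eq:step} with $c=\nu_0\rho^{-h}/|Q|$.
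\end{proof}

The next three lemmata supply the opening, central, and closing parts of $P$. Put $c_1\coloneqq\rho^{-J}/(2n|Q|)$.

\begin{lem}\label{lem:open}
For every $\eta\in(0,1)$ there is $h_1$ such that, on any $h_1$ blocks and for any $y\in[\frac1{2n},1]$, some segment $\sigma$ has the following properties.
\begin{enumerate}
\item $y\leq m(\sigma)\leq y+\eta$.
\item Some dominant state is the state of at least $c_1\rho^{h_1}$ values.
\item For every $q\in Q$ there is a value $\xi$ with $\Gamma(q)\subseteq\Gamma(q(\xi))$.
\item There are values $\xi^+,\xi^-$, with states $q^+,q^-$, such that $\xi^+-\xi^-$ has only one representation as a difference of values. For $1\leq j\leq6$ there are loops $a_j\in\Gamma(q^+)$ and $b_j\in\Gamma(q^-)$, of colours $2j-1$ and $2j$, such that $(a_j,b_j)$ is the only member of its $\approx$-class in $q^+_1\times q^-_1$.
\end{enumerate}
\end{lem}
\begin{proof}
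Take $\sigma_0$ from Lemma \ref{lem:mass} and append $J$ unmodified blocks. This gives (i). At least $\rho^{h_0}/(2n)$ values of $\sigma_0$ have a state with $\nu>0$, and each extends to a value with a dominant state. This gives (ii).

For (iii), we may assume that $\Gamma=\Gamma(q)$ is non-empty. Since $\Gamma^*\subseteq W$, the value of $\sigma_0$ at a word of $\Gamma^{h_0}$ has a state containing $\Gamma^*$. Reading letters of $\Gamma$ preserves this property. Read $J$ such letters, changing the state whenever possible. At the end, all letters of $\Gamma$ are loops.

For (iv), we use extreme points, in the spirit of the extremal slopes in \cite{MP}. Start with the lexicographically largest and smallest values of $\sigma_0$; their difference has a unique representation. Given the current states $q^+,q^-$, let $a_j$ be the largest letter of colour $2j-1$ in $q^+_1$, and let $b_j$ be the smallest letter of colour $2j$ in $q^-_1$. By (B1) and (B2), the pair $(a_j,b_j)$ is alone in its class in $q^+_1\times q^-_1$. So extending the two values by $a_j$ and $b_j$ preserves uniqueness. Do this $J$ times, choosing $j$ to change a state whenever possible. There are at most $J-2$ changes, so at the end all the $a_j$ and $b_j$ are loops.
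\end{proof}

\begin{lem}\label{lem:centre}
Let $q^\pm,a_j,b_j$ be as in Lemma \ref{lem:open}. For every block $\phi$ there is a linear functional $f$ such that $\psi=f\circ\phi$ is injective and the numbers
\[
t_1=\psi(a_1)-\psi(b_1),\qquad t_2=\psi(a_2)-\psi(b_2),\qquad t_3=\psi(a_4)-\psi(b_4)
\]
have the following property. The equation $\psi(a)-\psi(b)=t_j$ has exactly $j$ solutions in $q^+_1\times q^-_1$, and all of them lie in $\Gamma(q^+)\times\Gamma(q^-)$.
\end{lem}
\begin{proof}
By (B3), Lemma \ref{lem:count}(ii) applies to the six vectors $\phi(a_j)-\phi(b_j)$, grouped as $\{1\},\{2,3\},\{4,5,6\}$. Compose the quotient map with a functional that is injective on the image of $\phi(\Sigma)-\phi(\Sigma)$.
\end{proof}

For every terminal state $e$, fix loops $a_{e,1},\dots,a_{e,4}$ of colours $1,\dots,4$. In any block, write
\[
\alpha_e=\phi(a_{e,1})-\phi(a_{e,2}),\qquad\beta_e=\phi(a_{e,3})-\phi(a_{e,4}).
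\]
Here and below, a difference named by a pair of letters is evaluated in the block where it is placed.

\begin{lem}\label{lem:close}
For every integer $D\geq1$ there is $h_2$ such that any $h_2$ blocks carry an injective segment $\tau$ with the following property. For every terminal $e$ there are vectors $g_{e,1},\dots,g_{e,D}$ and a function $M_e\colon Q^2\to[0,n^{h_2}]$, with $M_e(e,e)\geq1$, such that
\[
dM_e(q,q')\leq\big|\{(w,w')\in q_{h_2}\times q'_{h_2}\colon\tau(w)-\tau(w')=g_{e,d}\}\big|\leq(d+1)M_e(q,q')
\]
for all $q,q'\in Q$ and $1\leq d\leq D$.
\end{lem}
\begin{proof}
Assign $h$ blocks to each terminal state, and let $h_2$ be the total number of blocks. Fix $e$. Consider the $2^h$ vectors $v$ with component $\alpha_e$ or $\beta_e$ in each block assigned to $e$, and $0$ in the others. Let $R_v(q,q')$ count the pairs in $q_{h_2}\times q'_{h_2}$ with $\phi(w)-\phi(w')=v$. Then $R_v\leq n^{h_2}$ and $R_v(e,e)\geq1$.

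Classify the vectors by recording, for each $(q,q')$, whether $R_v(q,q')$ vanishes and, if not, the integer part of its logarithm to base $1+1/D$. The number of classes is bounded by a polynomial in $h$ that does not depend on the blocks. The Sauer--Shelah lemma \cite{Sa,Sh} says that a subset of $\{0,1\}^h$ with more than $\sum_{i<K}\binom hi$ elements realises all patterns on some $K$ coordinates. Apply it to the largest class, with $K=D(D+1)/2$ and $h$ large. We obtain $K$ vectors of that class which, on the blocks assigned to $e$, satisfy the hypothesis of Lemma \ref{lem:diag}.

Divide them into groups of sizes $1,\dots,D$ and take, on these blocks, the quotient from Lemma \ref{lem:count}(ii). Let $\tau$ be the product of the resulting segments over all $e$, and let $g_{e,d}$ be the common image of the group of size $d$. Then $\tau$ is injective, and the cardinality in the statement is the sum of $R_v(q,q')$ over that group. Let $M_e$ be the pointwise minimum of $R_v$ over the class. The estimates follow from $M_e\leq R_v\leq(1+1/D)M_e$.
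\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comb}]
We first fix constants that depend only on $W$. Put $C_0=n^2J^2$ and $\theta=(1-\rho^{-2})^{1/4}$. Choose $\e\in(0,1/5)$ and then an integer $D$ such that
\[
n^{8\e}\leq1/\theta,\qquad 2C_0/D\leq n^{-2/\e}.
\]
Take $h_2$ from Lemma \ref{lem:close}, set
\[
\delta\coloneqq c_1\,2^{-p-1}\nu_0\,\rho^{-h_2-3J-1}/|Q|<1/2,
\]
and take $h_1$ from Lemma \ref{lem:open} with $\eta=\delta/3$. From now on $T$ is sufficiently large; no threshold will depend on the blocks. Let $\ell$ be the least integer with $|W_\ell|\geq2T$. Since $|W_\ell|\leq n|W_{\ell-1}|$, we have $T/|W_\ell|\in[\frac1{2n},\frac12]$. Put
\[
s\coloneqq\lfloor\e\ell\rfloor,\qquad k\coloneqq\ell-h_1-h_2-2s.
\]
Then $k\geq\ell/2$ and $s\geq\e\ell/2\geq3J$.

On the first $h_1$ blocks take the segment $\sigma$ of Lemma \ref{lem:open}, with $y=T/|W_\ell|+\delta/3$. Apply Lemma \ref{lem:centre} to each later block. By the pigeonhole principle, we can select $k$ of these blocks on which the relation $\psi(a)-\psi(b)=\psi(a')-\psi(b')$ is the same. Thus the pairs of letters that represent a named difference are the same in all $k$ of them. Next take two groups of $s$ unmodified blocks, and finally $h_2$ blocks with the segment $\tau$ of Lemma \ref{lem:close}. Let $P$ be the image of $W_\ell$ under the product segment. Its points have five parts:
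\[
(\text{opening}\mid\text{centre}\mid\text{first tag}\mid\text{second tag}\mid\text{closing}).
\]
The last four parts are injective, so $|P|=\sum_\xi|q(\xi)_{\ell-h_1}|=(m(\sigma)+o(1))|W_\ell|$. The error is uniform because $\sigma$ has at most $n^{h_1}$ values. Hence
\begin{equation}\label{eq:excess}
0\leq|P|-T\leq\delta|W_\ell|.
\end{equation}

We use two kinds of vectors. In their definitions, exponents denote repetition and $1\leq i\leq s$. A \emph{coarse vector of rank $i$} has the form
\begin{equation}\label{eq:coarse}
\big(0\mid(\zeta,-\zeta)^j\,0^{k-2j}\mid0^s\mid0^{s-i}\,\alpha_e\,\beta_e^{i-1}\mid g_{e,d}\big),
\end{equation}
where $\zeta=\psi(a)-\psi(b)$ for some letters $a,b$, the state $e$ is terminal, $0\leq j\leq k/2$, and $1\leq d\leq D$. A \emph{fine vector of rank $i$} has the form
\begin{equation}\label{eq:fine}
\big(\xi^+-\xi^-\mid t_2^{\,j}\,t_3^{\,j'}\,t_1^{\,k-j-j'}\mid\beta^{i-1}\,\alpha\,\beta^{s-i}\mid\beta^s\mid g\big),
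\end{equation}
where $j+j'\leq k$, $\alpha=\phi(a_1)-\phi(b_1)$, $\beta=\phi(a_2)-\phi(b_2)$, and $g=\max\tau(q^+_{h_2})-\min\tau(q^-_{h_2})$ in the lexicographic order.

The fine vector \eqref{eq:fine} has exactly $2^j3^{j'}$ representations as a difference of points of $P$. Indeed, its opening part forces the states $q^+,q^-$. A central entry $t_1$, $t_2$, or $t_3$ then allows one, two, or three pairs of letters, and each tag entry allows one. All these letters are loops, so the states do not change. Finally, $g$ has a unique representation from these states.

\begin{claim}\label{cl:free}
A family containing at most one coarse vector and at most one fine vector of each rank is non-interacting for $P$.
\end{claim}

Suppose that a combination lies in $P-P$. Let $\lambda_i$ and $\mu_i$ be the coefficients of the coarse and fine vectors of rank $i$. Coarse vectors vanish on the first tag, so $\mu$ is trivial by (B3) and Lemma \ref{lem:diag}. We may thus assume that $\lambda\neq0$. Let $i$ be the largest index with $\lambda_i\neq0$. At position $s-i+1$ of the second tag, the combination equals $\lambda_i\alpha_e+(\sum_j\mu_j)\beta$. By (B3), $\lambda_i=\pm1$ and $\sum_j\mu_j=0$, so $\mu=0$. If there were a next largest index $i'$ with $\lambda_{i'}\neq0$, the entry at position $s-i'+1$ would be $\lambda_{i'}\alpha_e\pm\beta_e$, contrary to (B3). This proves Claim \ref{cl:free}.

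\begin{claim}\label{cl:approx}
If $1\leq i\leq s$ and $2^k\leq t\leq\delta\rho^{1-i}|W_\ell|$, then some coarse vector $v$ of rank $i$ satisfies $(1-2C_0/D)t\leq r_P(v)\leq t$.
\end{claim}

Fix $\zeta$ and $e$ for the moment. A \emph{$j$-triple} is a triple $(\xi,w,w')$, where $\xi$ is a value of $\sigma$ and $w,w'\in q(\xi)_{k+2s}$ have images whose difference consists of the three middle parts of \eqref{eq:coarse}. Give it the weight $M_e(q(\xi)\cdot w,q(\xi)\cdot w')$, and let $F(j)$ be the total weight of the $j$-triples. By Lemma \ref{lem:close}, the vector $v$ in \eqref{eq:coarse} satisfies
\begin{equation}\label{eq:dF}
dF(j)\leq r_P(v)\leq(d+1)F(j).
\end{equation}
Divide the first $2\lfloor k/2\rfloor$ central positions into consecutive \emph{couples}, and put $j_1=\lfloor k/2\rfloor-J$. We shall arrange that $F$ passes from above $t$ to below $t/D$ between $J$ and $j_1$, losing a bounded factor at each step.

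\smallskip
\noindent\emph{Consecutive values.} We have
\begin{equation}\label{eq:ratio}
F(j)\leq C_0F(j+1)\qquad(J\leq j<j_1).
\end{equation}
To see this, read the two words of a $j$-triple from $q(\xi)$. Their states change at no more than $J-2$ positions in total. So among the first $J$ couples carrying $(\zeta,-\zeta)$ there is one on which neither state changes. The same is true among the first $J$ couples carrying $(0,0)$. In both words, duplicate the former couple and delete the latter. Only central letters move, and the result is a $(j+1)$-triple with the same final states, hence the same weight. The original is recovered from the indices of the two couples and the two deleted letters, which are the same in $w$ and $w'$. The map is therefore at most $J^2n^2$-to-one, which gives \eqref{eq:ratio}.

\smallskip
\noindent\emph{A lower bound.} Suppose that $q$ is the state of $N$ values of $\sigma$ and that $\zeta=\psi(a)-\psi(b)$ with $a,b\in\Gamma(q)$. Put $\ell'=k+2s-i-3J\geq k$. Then $e$ can be chosen so that
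\begin{equation}\label{eq:lower}
F(J)\geq N|q_{\ell'}|/|Q|.
\end{equation}
Indeed, for each $u\in q_{\ell'}$ choose a word $u'$ of length $J$ such that $q\cdot uu'$ is terminal. Let $e$ be the terminal state that occurs most often. For each $u$ leading to $e$, the words
\[
(ab)^J\,uu'\,a_{e,1}\,a_{e,3}^{i-1}\qquad\text{and}\qquad(ba)^J\,uu'\,a_{e,2}\,a_{e,4}^{i-1}
\]
form, with any of the $N$ values, a $J$-triple of weight $M_e(e,e)\geq1$.

\smallskip
\noindent\emph{An upper bound.} Let $N_\zeta(q,q')$ count the pairs $(a,b)\in\Gamma(q)\times\Gamma(q')$ with $\psi(a)-\psi(b)=\zeta$. Suppose that an integer $r\in[2,\rho]$ satisfies
\begin{equation}\label{eq:good}
N_\zeta(q,q')\,N_{-\zeta}(q,q')\leq r^2-1\qquad\text{for all }q,q'\in Q.
\end{equation}
We count the $j_1$-triples, noting that $w$ determines $w'$. There are at most $n^{h_1}$ choices for $\xi$. Among the first $j_1$ couples, there are at most $k^Jn^{2J}$ ways to choose those on which a state changes, together with their letters. Reading from left to right, each of the other couples allows at most $r^2-1$ choices. The rest of $w$ has at most $2J+1+2s$ letters, and the weights are at most $n^{h_2}$. Thus
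\[
F(j_1)\leq Ck^Jn^{2s}(r^2-1)^{k/2},
\]
with $C$ independent of $T$. Now $n^{2s}\leq n^{4\e k}\leq\theta^{-k/2}$ and $(r^2-1)^{k/2}\leq\theta^{2k}r^k$. For large $T$ we conclude that
\begin{equation}\label{eq:upper}
F(j_1)<(\theta r)^k/D.
\end{equation}

\smallskip
\noindent\emph{The choice of the vector.} Let $r$ be the largest integer in $[2,\rho]$ with $(\theta r)^k\leq t$; it exists since $t\geq2^k$. We choose $\zeta$ and $e$ so that \eqref{eq:good} holds and $F(J)\geq t$. It suffices to check \eqref{eq:good} in the first central block. Call the subsets $\psi(\Gamma(q))$ of $\R$ in that block the \emph{loop sets}.

Suppose first that $r=\rho$. Take the dominant state $q$ of Lemma \ref{lem:open}(ii), and let $\zeta\neq0$ be given by two of its loops. If \eqref{eq:good} failed, two loop sets of size $\rho$ would satisfy $E+\zeta=E'=E-\zeta$, which is impossible. Since $\ell/2\leq\ell'\leq\ell$, we have $|q_{\ell'}|\geq2^{-p-1}\nu_0\rho^{\ell'-\ell}|W_\ell|$ for large $T$. As $\ell-\ell'=h_1+h_2+i+3J$, inequality \eqref{eq:lower} gives $F(J)\geq\delta\rho^{1-i}|W_\ell|\geq t$.

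Suppose next that $r<\rho$. Among the loop sets with more than $r$ elements, choose one of largest diameter, and let $\zeta$ be that diameter. Lemma \ref{lem:open}(iii), \eqref{eq:lower}, and the maximality of $r$ give
\[
F(J)\geq(r+1)^k/|Q|\geq(\theta(r+1))^k>t.
\]
To check \eqref{eq:good}, take loop sets $E,E'$, where by symmetry $|E|\leq|E'|$. The two factors in \eqref{eq:good} count the $x\in E$ with $x-\zeta\in E'$ and the $x'\in E$ with $x'+\zeta\in E'$.
\begin{itemize}
\item If $|E|>r$, both sets have diameter at most $\zeta$. Any such $x,x'$ then satisfy $x-x'\geq\zeta$, so $x=\max E$ and $x'=\min E$. The product is at most $1$.
\item If $|E|\leq r$, the product can exceed $r^2-1$ only when $|E|=r$ and $(E-\zeta)\cup(E+\zeta)\subseteq E'$. But then $E'$ has more than $r$ elements and diameter at least $2\zeta$, contrary to the choice of $\zeta$.
\end{itemize}

For either value of $r$ we now have $F(J)\geq t$ and, by \eqref{eq:upper}, $F(j_1)<t/D$. Let $j$ be the largest index in $[J,j_1]$ with $F(j)\geq t/D$. By \eqref{eq:ratio}, $F(j)<C_0t/D$. Since $D\geq2C_0$, the integer $d=\lfloor t/F(j)\rfloor-1$ lies in $[1,D]$. Then \eqref{eq:dF} gives $t-2F(j)\leq r_P(v)\leq t$. This proves Claim \ref{cl:approx}.

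\smallskip
We can now finish the proof. Put $X_0=|P|-T$. As long as $X_{i-1}\geq2^k$, apply Claim \ref{cl:approx} with $t=X_{i-1}$ to obtain a coarse vector $v_i$ of rank $i$, and set $X_i=X_{i-1}-r_P(v_i)$. Then
\[
0\leq X_i\leq n^{-2/\e}X_{i-1}\leq X_{i-1}/\rho.
\]
By \eqref{eq:excess}, the upper bound on $t$ in the claim holds at each step. The process stops after at most $s$ steps, because $n^{-2s/\e}X_0\leq n^{-\ell}|W_\ell|\leq1$. It leaves an integer $X$ with $0\leq X<2^k$.

We expand $X$ greedily as a sum of numbers $2^j3^{j'}$, as in \cite{DJM}. Since $\log2/\log3$ is irrational, for every $\eta\in(0,1)$ there is $K_\eta$ such that each interval $[(1-\eta)t,t]$ with $t\geq K_\eta$ contains such a number. The expansion therefore has at most $k/\log_2(1/\eta)+K_\eta+1$ terms. For a small fixed $\eta$ and large $T$, this is at most $s$. Each term has $j+j'\leq k$, so we can realise the terms by fine vectors of distinct ranks.

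The chosen coarse and fine vectors are non-interacting by Claim \ref{cl:free}, and their representation numbers add up to $|P|-T$. By Lemma \ref{lem:count}(i), the image of $P$ modulo their span has exactly $T$ elements.
\end{proof}

\section{Lineability in uncountable dimension}\label{sec:unc}
Theorem \ref{thm:main} fails if density is replaced by uncountable dimension, because $\Lm(\{3,5,7,\dots\})$ is $\cc$-lineable. Lemma \ref{lem:ramsey} is still available, however, and it gives an arithmetic restriction. The idea is to pass to a language whose transition matrix is invertible modulo $m$.

\begin{thm}\label{thm:unc}
Let $A\subseteq\{2,3,\dots\}$, and suppose that $\Lm(A)$ is $\omega_1$-lineable. Then, for every $m\geq2$, the set $A$ contains an integer congruent to $1$ modulo $m$. In particular, $\Lm(\{2,4,6,\dots\})$ is not $\omega_1$-lineable.
\end{thm}
\begin{proof}
Let $V\subseteq\Lm(A)\cup\{0\}$ have uncountable dimension. It contains linearly independent vectors $z_i$, $i\in\omega$, with the same number $n\geq2$ of accumulation points. Let $|\Sigma|=n$, and regard bijections $\phi_i\colon\Sigma\to\Lm_{z_i}$ as elements of $\R^\Sigma$. Pass to a subsequence for which $U=\Span\{\phi_i\colon i\in\omega\}$ has the least possible dimension $d$. Each proper subspace of $U$ then contains $\phi_i$ for only finitely many $i$. Let $\Phi(a)\in U^*$ be evaluation at $a$; the map $\Phi$ is injective. After passing to a further subsequence, we may assume that
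\begin{enumerate}
\item any $d$ of the $\phi_i$ form a basis of $U$;
\item no non-zero functional $\Phi(a)-\Phi(b)-\Phi(a')+\Phi(b')$ vanishes at any $\phi_i$.
\end{enumerate}
Let $W$ and $I_\ell$ be given by Lemma \ref{lem:ramsey}.

Choose $h>n^2d$ such that $p-1$ divides $h-1$ for every prime $p\mid m$. For $w,w'\in\Sigma^h$, write $w\sim w'$ if $\Phi(w_j)-\Phi(w_j')$ does not depend on $j$. Given $i_1<\dots<i_h$, let $\pi$ be the quotient of $\R^h$ by
\[
\{(f(\phi_{i_1}),\dots,f(\phi_{i_h}))\colon f\in U^*\}.
\]
Then $\pi$ identifies $(\phi_{i_j}(w_j))_j$ with $(\phi_{i_j}(w'_j))_j$ if and only if $w\sim w'$. The `if' part is clear. Conversely, suppose that the difference is given by $f\in U^*$. Some pair $(a,b)$ occurs at least $d$ times among the $(w_j,w_j')$, so $f=\Phi(a)-\Phi(b)$ by (i). By (ii), $\Phi(w_j)-\Phi(w_j')=f$ for all $j$.

On the alphabet $\Sigma^h/{\sim}$, consider the hereditary language
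\[
W'\coloneqq\{[w^1]\cdots[w^k]\colon k\in\omega,\ w^1,\dots,w^k\in\Sigma^h,\ w^1\cdots w^k\in W\}.
\]
For $k\geq1$, take $kh$ indices in $I_{kh}$ and apply the above quotient to consecutive groups of $h$. Lemma \ref{lem:proj} gives $x\in V$ with $|\Lm_x|=|W_k'|$. Since $h>d$, some non-trivial combination of the $z_i$ factors through this quotient. That combination does not converge, so $|W_k'|>1$. Hence $|W_k'|\in A$ for all $k\geq1$.

Let $q=W'\cdot u$ with $u\in W'$. We show that $|\Gamma(q)|$ is coprime to $m$. The constant words of $\Sigma^h$ form one class, and it is a loop of $q$ by the last assertion of Lemma \ref{lem:ramsey}.

Next, let $[w]\in\Gamma(q)$, and let $\tilde w\in\Sigma^h$ have the same set of letters as $w$, say $\tilde w_j=w_{g(j)}$. For $v\in q$, the word $u[w]^{hn^h}v$ belongs to $W'$. In a word of $W$ representing it, some $w'\sim w$ occurs at least $h$ times among the middle factors. These occurrences contain the subword $w'_{g(1)}\cdots w'_{g(h)}$, which is equivalent to $\tilde w$. Thus $u[\tilde w]v\in W'$, and so $[\tilde w]\in\Gamma(q)$.

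Group the classes $[w]$ according to the set $\{\Phi(w_1),\dots,\Phi(w_h)\}$, taken up to translation. We have shown that $\Gamma(q)$ is a union of such groups, including the single group that corresponds to singletons. A non-empty finite set has no non-zero translational symmetry. So the size of the group corresponding to a $j$-element set is the number of surjections from $h$ points onto $j$ points:
\[
\sum_{i=0}^j(-1)^i\binom ji(j-i)^h.
\]
By Fermat's little theorem, modulo a prime $p\mid m$ we may replace $h$ by $1$. The sum is then $1$ for $j=1$ and $0$ for $j\geq2$. Hence $|\Gamma(q)|\equiv1\pmod p$.

The transition matrix on the states $W'\cdot u$ is thus triangular with diagonal entries coprime to $m$. For some $k\geq1$, its $k$-th power is the identity modulo $m$. The row sum at $W'$ gives $|W_k'|\equiv1\pmod m$.
\end{proof}

\section{Final remarks}\label{sec:final}
\subsection{Ideal convergence}
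Let $\mathcal I$ be a proper ideal on $\omega$ containing the finite sets, and suppose that $\mathcal I\cap\mathcal P(S)$ is meagre in $\mathcal P(S)$ for every $S\notin\mathcal I$. Every Borel ideal has this property, for example the ideal of sets of density zero. Then Corollary \ref{cor:main} holds with $\mathcal I$-cluster points in place of accumulation points.

Indeed, sets of $\mathcal I$-cluster points of bounded sequences also commute with linear maps. The cells are now sets outside $\mathcal I$, along which the sequence is $\mathcal I$-convergent. For $S\notin\mathcal I$ and a colour $\gamma$, the map $\chi\mapsto S\cap\chi^{-1}(\gamma)$ is continuous and open onto $\mathcal P(S)$. So $S\cap\chi^{-1}(\gamma)\notin\mathcal I$ for comeagrely many $\chi$, which is what Lemma \ref{lem:blocks} requires. Section \ref{sec:proj} is unchanged. For sufficiency, \cite[\S6.1]{LRS} covers the cases $\omega$ and $\cc$, and also supplies the family independent modulo $\mathcal I$ needed in Proposition \ref{prop:suff}.

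\subsection{Further research}
If $A$ contains all large odd integers, then $\Lm(A)$ is $\cc$-lineable. To see this, take an almost disjoint family of size $\cc$ and a large $N$. On each member of the family place a sequence whose values are $\pm1,\dots,\pm N$, each taken infinitely often, and extend it by zero. A non-trivial combination of these sequences has a finite symmetric set of at least $2N+1$ accumulation points, containing $0$. Theorem \ref{thm:unc} falls short of the converse.

\begin{probl}
Let $A\subseteq\{2,3,\dots\}$, and suppose that $\Lm(A)$ is $\omega_1$-lineable. Must $A$ contain all sufficiently large odd integers?
\end{probl}

The lineability of $\Lm(\{2,4,6,\dots\})$ also remains open. The proof of Theorem \ref{thm:unc} uses only an infinite linearly independent sequence with a common number of accumulation points. Thus, in any subspace contained in $\Lm(\{2,4,6,\dots\})\cup\{0\}$, the vectors with at most $n$ accumulation points span a finite-dimensional space for each $n$.

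\begin{thebibliography}{99}
\bibitem{BG} A.~Bartoszewicz and S.~G{\l}\k{a}b, \emph{Lineability of functions in $C(K)$ with specified range}, arXiv:2311.11414.

\bibitem{BO} L.~Bernal-Gonz\'alez and M.~Ord\'o\~nez Cabrera, \emph{Lineability criteria, with applications}, J. Funct. Anal. \textbf{266} (2014), 3997--4025.

\bibitem{DJM} V.S.~Dimitrov, G.A.~Jullien, and W.C.~Miller, \emph{An algorithm for modular exponentiation}, Inform. Process. Lett. \textbf{66} (1998), 155--159.

\bibitem{FS} A.~Fovelle and J.B.~Seoane-Sep\'ulveda, \emph{Bounded sequences having an even number of accumulation points}, arXiv:2511.08760.

\bibitem{Ha} L.H.~Haines, \emph{On free monoids partially ordered by embedding}, J. Combin. Theory \textbf{6} (1969), 94--98.

\bibitem{Hi} G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{J} T.~Jech, \emph{Set theory}, third millennium ed., Springer, Berlin, 2003.

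\bibitem{KN1} D.~Kalmanovich and G.~Nivasch, \emph{All-even sets in $\R^2$ and $\R^3$}, arXiv:2610.38864.

\bibitem{KN2} D.~Kalmanovich and G.~Nivasch, \emph{Line-all-even sets in all dimensions}, arXiv:2612.11566.

\bibitem{LRS} P.~Leonetti, T.~Russo, and J.~Somaglia, \emph{Dense lineability and spaceability in certain subsets of $\ell_\infty$}, Bull. Lond. Math. Soc. \textbf{55} (2023), 2283--2303.

\bibitem{MP} Q.~Menet and D.~Papathanasiou, \emph{Structure of sets of bounded sequences with a prescribed number of accumulation points}, Proc. Amer. Math. Soc. \textbf{152} (2024), 1517--1529.

\bibitem{P} D.~Papathanasiou, \emph{Dense lineability and algebrability of $\ell_\infty\setminus c_0$}, Proc. Amer. Math. Soc. \textbf{150} (2022), 991--996.

\bibitem{Sa} N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{Sh} S.~Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.
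\end{thebibliography}
\end{document}
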